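\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ab}{\mathbf a}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Fr}{F}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\type}{type}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[The residue in shifted families]{Canonical trace and residue in shifted families of numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0=a_1<\dots<a_e=w$ be integers with greatest common divisor $1$, and let $H_j$ be the numerical semigroup generated by the numbers $j+a_i$. We show that for $j\geq 3w^2$ the residues satisfy $\res(H_{j+w})=\res(H_j)+\res(A)+\res(B)$, where $A$ is generated by the $a_i$ and $B$ by the $w-a_i$. This extends to every embedding dimension the periodicity theorem of Herzog, Hibi and Stamate for $e=3$, and it answers a question of Stamate and Strazzanti.

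We also determine which large shifts are symmetric or almost symmetric, and which families have infinitely many nearly Gorenstein members. A similar growth formula holds for weighted shifts.
\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a numerical semigroup, $K$ a field and $R=K[H]$. The trace $\tr(\omega_R)$ of the canonical module is the sum of the images of all homomorphisms $\omega_R\to R$. Its colength $\res(H)$ is the \emph{residue} of $H$, studied by Herzog, Hibi and Stamate in \cite{HHS-trace} and \cite{HHS}. The residue vanishes exactly when $H$ is symmetric, and $H$ is called \emph{nearly Gorenstein} when $\res(H)\leq 1$.

Given integers $\ab: 0=a_1<\dots<a_e=w$ with $e\geq 3$, the semigroups
$$
H_j=\langle j+a_1,\dots,j+a_e\rangle
$$
form the \emph{shifted family} of $\ab$. Vu \cite{Vu} proved that the Betti numbers of $K[H_j]$ are eventually periodic in $j$, with period $w$. By \cite[Theorem 3.2]{HHS} the same is true of the residue when $e=3$, and \cite[Question 3.1]{HHS} asks whether it is true for all $e$. Stamate and Strazzanti \cite{SS} recently found a counterexample: for $\ab:0,2,3,7$ one has $\res(H_{63+7k})=k+9$. For arbitrary $e$ they showed that the nearly Gorenstein and the almost symmetric properties pass from $H_j$ to $H_{j+w}$, once $j$ exceeds an explicit bound which is less than $w^4$. They ask whether $\res(H_j)$ is always eventually quasi-linear.

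We prove that it is, and we compute the slope. Assume for now that $\gcd(a_1,\dots,a_e)=1$, and set
$$
A=\langle a_1,\dots,a_e\rangle,\qquad B=\langle w-a_1,\dots,w-a_e\rangle .
$$
Our main result, Theorem~\ref{thm:main}, gives
\begin{equation}
\label{eq:intro}
\res(H_{j+w})=\res(H_j)+\res(A)+\res(B)\qquad\text{for all } j\geq 3w^2 .
\end{equation}
Hence the residue is eventually periodic if and only if $A$ and $B$ are both symmetric. For $e=3$ these semigroups have at most two minimal generators, which explains the periodicity found in \cite{HHS}. The bound on $j$ has the best possible order, see Example~\ref{ex:sharp}. Theorem~\ref{thm:main} also covers sequences with a common divisor.

The paper is organized as follows. In Section~\ref{sec:prelim} we record a membership test for the canonical trace, for semigroups whose group may have torsion. In Section~\ref{sec:plane} we study the images of a two-dimensional affine semigroup $S$ under projections along long vectors. Proposition~\ref{prop:box} shows that the trace of such an image is obtained by intersecting a box with a set which depends only on a congruence class of the vector. When the vector gets longer within its class, only the box changes. In Section~\ref{sec:shifted} we deduce \eqref{eq:intro}, taking for $K[S]$ the coordinate ring of the projective monomial curve defined by $\ab$.

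Section~\ref{sec:bounded} deals with the families of bounded residue. For them the eventual residue is less than $4w^3$, and its least value is the colength of the annihilator of $H^1_\mm(K[S])$. In Theorem~\ref{thm:almost} we find all large $j$ for which $H_j$ is symmetric or almost symmetric. Almost symmetric shifts were analyzed for $e=4$ by Herzog and Watanabe \cite[Section 7]{HW}. It follows that infinitely many $H_j$ are nearly Gorenstein if and only if $A$ and $B$ are symmetric and $K[S]$ is Buchsbaum (Corollary~\ref{cor:ng}). Example~\ref{ex:six} gives $6$-generated semigroups which violate the inequality $\res(H)\leq g(H)-n(H)$ proposed in \cite[Question 1.3]{HHS}. An $8$-generated counterexample is due to Herzog and Kumashiro \cite{HK}.

In the Appendix we extend \eqref{eq:intro} to the weighted shifted families of Kerstetter and O'Neill \cite{KO}. For polynomial families, Bogart, Goodrick and Woods \cite{BGW} have a general method for proving that invariants are eventually quasi-polynomial, but it does not identify periods or coefficients. We also mention that a linear combination of two residues appears in a formula stated by Srivastava \cite{Sri} for gluings. These results are not used here.

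\section{The canonical trace ideal of a semigroup of rank one}
\label{sec:prelim}

For subsets $X,Y$ of an abelian group we write $X\pm Y=\{x\pm y: x\in X,\ y\in Y\}$. In particular, $X-Y$ never denotes an ideal quotient.

Let $P$ be a finitely generated abelian group of rank one, with a nonzero homomorphism $\deg\colon P\to\ZZ$. The fibers of $\deg$ are finite. We call a submonoid $A\subset P$ \emph{quasi-numerical} if $\deg$ is nonnegative on $A$ and all elements of large degree belong to $A$. For $P=\ZZ$ and $\deg$ the identity, these are the numerical semigroups. We set $G_A=P\setminus A$ and $\Omega_A=-G_A$, and we define
$$
\tr(A)=\Omega_A+\{z\in P: z+\Omega_A\subseteq A\},\qquad \res(A)=|A\setminus\tr(A)|.
$$
Note that $G_A-A\subseteq G_A$. We say that $\FF\subseteq G_A$ \emph{generates} $G_A$ if $G_A=\FF-A$.

If $H$ is a numerical semigroup, then $G_H$ is generated by the set $\PF(H)$ of pseudo-Frobenius numbers. Thus $\Omega_H=-\PF(H)+H$, and our definitions agree with those in \cite[Section 1]{HHS}.

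For numerical semigroups, part (a) of the next lemma is essentially the criterion of Moscariello and Strazzanti \cite[Proposition 1.1]{MS}, and part (b) is contained in \cite[Proposition 1.1]{HHS}.

\begin{Lemma}
\label{lemma:test}
Let $A\subset P$ be quasi-numerical, and let $\FF$ generate $G_A$.
\begin{enumerate}
\item[{\em (a)}] An element $h\in P$ lies in $\tr(A)$ if and only if $h+f-\FF\subseteq A$ for some $f\in\FF$.
\item[{\em (b)}] If all elements of $G_A$ have degree at most $c$, then so do all elements of $A\setminus\tr(A)$. In particular, $\res(A)$ is finite.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By definition, $h\in\tr(A)$ if and only if $h+g-G_A\subseteq A$ for some $g\in G_A$. This inclusion is preserved when an element of $A$ is added to $g$, so we may take $g\in\FF$. Since $-G_A=-\FF+A$, it is equivalent to $h+g-\FF\subseteq A$.

(b) Let $f\in G_A$ have maximal degree. If $\deg h>c$, then every element of $h+f-G_A$ has degree larger than $c$, and so it lies in $A$.
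\end{proof}

For a numerical semigroup $H$ we denote by $\Fr(H)=\max G_H$ the Frobenius number, so that $\Fr(\NN)=-1$. We set $g(H)=|\NN\setminus H|$ and $n(H)=|\{h\in H:h<\Fr(H)\}|$. Recall that $H$ is \emph{symmetric} if $G_H=\Fr(H)-H$, equivalently if $g(H)=n(H)$. For $f\in G_H$, the inclusion $f-G_H\subseteq H$ means that $G_H=f-H$. Therefore
\begin{equation}
\label{eq:sym}
f-G_H\subseteq H\quad\Longleftrightarrow\quad H\text{ is symmetric and } f=\Fr(H).
\end{equation}
Following \cite{BF}, $H$ is \emph{almost symmetric} if $h+\Fr(H)-G_H\subseteq H$ for all nonzero $h\in H$. This class includes the symmetric semigroups. Its members are nearly Gorenstein by Lemma~\ref{lemma:test}, and they satisfy $\type(H)=g(H)-n(H)+1$, see \cite{BF} or \cite{Nari}.

As in \cite{HHS}, an arbitrary nonzero submonoid of $\NN$ is first divided by the greatest common divisor of its elements, and then these notions are applied to it.

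\section{The case of projections of a plane semigroup}
\label{sec:plane}

Let $S\subset\ZZ^2$ be a finitely generated monoid, and let $u,v\in S$ be linearly independent elements such that $S\subset\QQ_{\geq0}u+\QQ_{\geq0}v$. We set
$$
L=\ZZ S,\qquad w=[L:\ZZ u+\ZZ v],\qquad P=L/\ZZ v,\qquad Q=L/\ZZ u .
$$
The class of an element $\alpha u+\beta v\in L$ is given the degree $w\alpha$ in $P$ and the degree $w\beta$ in $Q$. We regard $L$ as a subgroup of $P\times Q$. We also write $u$ for the class of $u$ in $P$, and $v$ for the class of $v$ in $Q$. Both have degree $w$.

The projection $L\to Q$ is onto, with kernel $\ZZ u$. This gives the following fact, which also holds with the two coordinates exchanged.
\begin{itemize}
\item[$(*)$] Given $y\in Q$ and a set of $w$ consecutive integers, each coset of $L$ in $P\times Q$ contains exactly one element $(x,y)$ with $\deg x$ in that set.
\end{itemize}

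Let $A\subset P$ and $B\subset Q$ be the images of $S$, and put
$$
S'=L\cap(A\times B)=(S+\ZZ v)\cap(S+\ZZ u),\qquad E=S'\setminus S .
$$
We call the elements of $E$ \emph{holes}. The semigroup $S'$ and the next lemma are standard, cf.\ \cite{GSW}.

\begin{Lemma}
\label{lemma:finite}
The monoids $A$ and $B$ are quasi-numerical, and $E$ is finite.
\end{Lemma}

\begin{proof}
The monoid $\overline S=L\cap(\QQ_{\geq0}u+\QQ_{\geq0}v)$ is a finite union of translates of $\NN u+\NN v$. Hence $s+\overline S\subseteq S$ for some $s\in S$. Every element of large degree in $P$ or in $Q$ has a preimage in $s+\overline S$, which proves the first claim.

The $K[t^u,t^v]$-module $K[S']\subseteq K[\overline S]$ is finitely generated. Each element of $K[S']/K[S]$ is annihilated by a power of $t^u$ and by a power of $t^v$. So this quotient has finite length.
\end{proof}

We fix an integer $c\geq0$ which is an upper bound for the degrees of the elements of $G_A$ and $G_B$, and of both coordinates of every hole. We set $m=c+w$. For $(x,y)\in L$ we then have
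\begin{equation}
\label{eq:far}
\text{if }\deg x>c,\text{ then }\quad (x,y)\in S\Longleftrightarrow y\in B,
\end{equation}
and likewise with the coordinates exchanged.

A pair $(p,q)\in P\times Q$ is called \emph{admissible} if $(p,-q)\in L$ and
$$
\deg p,\ \deg q\ >\ 2m+c=3c+2w .
$$
For such a pair let $\pi\colon L\to L/\ZZ(p,-q)$ be the quotient map, and let $H(p,q)=\pi(S)$. We give $\pi(x,y)$ the degree $\deg q\deg x+\deg p\deg y$. Lemma~\ref{lemma:gaps} below shows that $H(p,q)$ is quasi-numerical.

\begin{Theorem}
\label{thm:step}
For every admissible pair $(p,q)$ one has
\begin{align*}
\res(H(p+u,q))&=\res(H(p,q))+\res(B),\\
\res(H(p,q+v))&=\res(H(p,q))+\res(A).
\end{align*}
\end{Theorem}

The proof needs some preparation. We fix an admissible pair and write $H=H(p,q)$. Consider the group
$$
\Lambda=\{(i,x,y)\in\ZZ\times P\times Q:(x+ip,y)\in L\}
$$
and the surjective homomorphism
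$$
\varphi\colon\Lambda\to\pi(L),\qquad \varphi(i,x,y)=\pi(x+ip,y)=\pi(x,y+iq).
$$
We call $i$ the \emph{layer} of $(i,x,y)$. The preimages of $\varphi(i,x,y)$ under $\pi$ are the points
\begin{equation}
\label{eq:fiber}
z_k=(x+kp,\ y+(i-k)q),\qquad k\in\ZZ .
\end{equation}
Next, let
\begin{align*}
\Gamma&=\{(x,y)\in G_A\times G_B:(x+p,y)\in L\},\\
\Gamma_0&=\{(x,y)\in\Gamma:\deg x\geq-w,\ \deg y\geq-w\}.
\end{align*}
Clearly $\Gamma-S'\subseteq\Gamma$. If a coordinate of a point of $\Gamma$ has degree less than $-w$, we may add $u$, respectively $v$, without leaving $\Gamma$. Hence $\Gamma=\Gamma_0-S$. For the same reason $\FF_B=\{y\in G_B:\deg y\geq-w\}$ generates $G_B$. By $(*)$, applied to the integers $-w,\dots,-1$, the second projection maps $\Gamma$ onto $G_B$ and $\Gamma_0$ onto $\FF_B$. The analogous statements hold for $A$. In particular, $\Gamma_0\neq\emptyset$.

Finally, we define three subsets of $\Lambda$:
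\begin{align*}
\Sigma&=(\{0\}\times S)\cup\{(1,x,y)\in\Lambda:(x,y)\notin\Gamma\}\cup\{(i,x,y)\in\Lambda:i\geq2\},\\
\FF&=(\{0\}\times E)\cup(\{1\}\times\Gamma_0),\\
\Theta&=\{\sigma\in\Lambda:\sigma+f-\FF\subseteq\Sigma\text{ for some }f\in\FF\}.
\end{align*}
Note that $\Theta\subseteq\Sigma$, and that
\begin{equation}
\label{eq:spread}
|\deg x|\leq m\ \text{ and }\ |\deg y|\leq m\qquad\text{for all }(i,x,y)\in\FF-\FF .
\end{equation}
The sets $\Lambda,\Sigma,\FF,\Theta$ depend on $(p,q)$ only through the coset $(p,0)+L=(0,q)+L$.

We first describe $G_H$. The description is a lattice version of the known formula for the pseudo-Frobenius numbers of a gluing, see \cite{Nari}. For shifted families, a division of the pseudo-Frobenius numbers into two kinds appears in \cite{OP} and, in corrected form, in \cite[Section 2]{SS}.

\begin{Lemma}
\label{lemma:gaps}
The complement of $\pi(S')$ in $\pi(L)$ is $\varphi(\{1\}\times\Gamma)$, and $\pi$ maps $E$ bijectively onto $\pi(S')\setminus H$. Consequently, $H$ is quasi-numerical and $\varphi(\FF)$ generates $G_H$.
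\end{Lemma}

\begin{proof}
We have $p\in A$ and $q\in B$. Let $(x,y)\in\Gamma$ and take $i=1$ in \eqref{eq:fiber}. The first coordinate of $z_k$ lies in $G_A$ for $k\leq0$, and the second one lies in $G_B$ for $k\geq1$. So $\varphi(1,x,y)\notin\pi(S')$.

Conversely, let $h\notin\pi(S')$. Since $A$ is quasi-numerical, $h$ has a preimage $(x,y)\in L$ with $x\in A$ and $x-p\notin A$. Then $y\notin B$, so $(x-p,y)\in\Gamma$ and $h=\varphi(1,x-p,y)$.

If $z$ is a hole, every other point of $z+\ZZ(p,-q)$ has a coordinate of negative degree, and hence is not in $S'$. This proves the claim about $E$. It follows that the degree is bounded above on $G_H$. Since $\Gamma=\Gamma_0-S$, we also get $G_H=\varphi(\FF)-H$.
\end{proof}

\begin{Lemma}
\label{lemma:window}
Let $\sigma=(i,x,y)\in\Lambda$ satisfy
$$
c-\deg p<\deg x<\deg p\quad\text{and}\quad c-\deg q<\deg y<\deg q .
$$
Then $\varphi(\sigma)\in H$ if and only if $\sigma\in\Sigma$.
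\end{Lemma}

\begin{proof}
If $k<0$ or $k>i$, the point $z_k$ in \eqref{eq:fiber} has a coordinate of negative degree. This settles the case $i\leq0$. For $i=1$ the remaining points are $(x,y+q)$ and $(x+p,y)$. By \eqref{eq:far}, the first is in $S$ if and only if $x\in A$, and the second is in $S$ if and only if $y\in B$. For $i\geq2$ both coordinates of $z_1$ have degree larger than $c$, so $z_1\in S$.
\end{proof}

We can now describe the canonical trace of $H$, using the box
$$
D(p,q)=\{(i,x,y)\in\Lambda:-m\leq\deg x<\deg p-m,\ -m\leq\deg y<\deg q-m\}.
$$

\begin{Proposition}
\label{prop:box}
The map $\varphi$ restricts to a bijection from $D=D(p,q)$ onto $\pi(L)$. For $\sigma\in D$ and $f\in\FF$ one has
\begin{equation}
\label{eq:transfer}
\varphi(\sigma)+\varphi(f)-G_H\subseteq H\quad\Longleftrightarrow\quad\sigma+f-\FF\subseteq\Sigma .
\end{equation}
Moreover,
$$
H=\varphi(\Sigma\cap D),\qquad\tr(H)=\varphi(\Theta\cap D),\qquad\res(H)=|(\Sigma\setminus\Theta)\cap D|.
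$$
\end{Proposition}

\begin{proof}
The kernel of $\varphi$ is generated by $(1,-p,0)$ and $(1,0,-q)$, so each of its cosets meets $D$ exactly once. Let $\sigma\in D$. By \eqref{eq:spread} and admissibility, every $(i,x,y)\in\sigma+\FF-\FF$ satisfies
$$
c-\deg p<-2m\leq\deg x<\deg p,
$$
and similarly for $y$. Thus Lemma~\ref{lemma:window} applies to all these points, including $\sigma$ itself. Since $G_H=\varphi(\FF)-H$, this gives \eqref{eq:transfer} and the formula for $H$. The other two formulas follow from Lemma~\ref{lemma:test}(a).
\end{proof}

Far from the origin, the set $\Sigma\setminus\Theta$ is determined by the traces of $A$ and $B$.

\begin{Lemma}
\label{lemma:strip}
Let $\sigma=(i,x,y)\in\Lambda$. If $\deg x>c+m$, then $\sigma\in\Sigma\setminus\Theta$ if and only if $i=0$ and $y\in B\setminus\tr(B)$. If $\deg y>c+m$, then $\sigma\in\Sigma\setminus\Theta$ if and only if $i=0$ and $x\in A\setminus\tr(A)$.
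\end{Lemma}

\begin{proof}
By symmetry it suffices to prove the first claim. By \eqref{eq:spread}, every point $(i',x',y')$ of $\sigma+\FF-\FF$ has $\deg x'>c$. By \eqref{eq:far}, such a point lies in $\Sigma$ if and only if either $i'\geq1$, or $i'=0$ and $y'\in B$.

If $i<0$, then $\sigma\notin\Sigma$. If $i\geq1$, any $f\in\FF$ of layer $1$ shows that $\sigma\in\Theta$.

Let $i=0$. Then $\sigma\in\Sigma$ if and only if $y\in B$. If $f\in\FF$ has layer $0$, then $\sigma+f-\FF$ contains a point of layer $-1$, so it is not contained in $\Sigma$. If $f=(1,g,g')$, then $\sigma+f-\FF\subseteq\Sigma$ if and only if $y+g'-\FF_B\subseteq B$. Here $g'$ can be any element of $\FF_B$. By Lemma~\ref{lemma:test}(a), $\sigma\in\Theta$ if and only if $y\in\tr(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
The pair $(p+u,q)$ is admissible, and it gives the same sets $\Lambda$, $\Sigma$ and $\Theta$ as $(p,q)$. The box $D(p+u,q)$ is the disjoint union of $D(p,q)$ and the set of all $(i,x,y)\in\Lambda$ with
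$$
\deg p-m\leq\deg x<\deg p-m+w,\qquad-m\leq\deg y<\deg q-m .
$$
By Proposition~\ref{prop:box} we have to count the points of $\Sigma\setminus\Theta$ in this strip. Since $\deg p-m>c+m$, Lemma~\ref{lemma:strip} says that they are the points with $i=0$ and $y\in B\setminus\tr(B)$.

By Lemma~\ref{lemma:test}(b), every $y\in B\setminus\tr(B)$ satisfies $0\leq\deg y\leq c<\deg q-m$. By $(*)$, it occurs in exactly one point $(0,x,y)$ of the strip. So the count is $\res(B)$. The second formula follows by exchanging $u$ and $v$.
\end{proof}

\section{The growth of the residue in shifted families}
\label{sec:shifted}

In this section and the next, $\ab:0=a_1<\dots<a_e=w$ are integers with $e\geq3$ and $\gcd(a_1,\dots,a_e)=1$. For positive integers $j$ and $d$ we set
$$
H_{j,d}=\langle j+da_1,\dots,j+da_e\rangle .
$$
Up to a translation of the index, every shifted family with at least three generators has the form $\{H_{j,d}\}_j$.

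Let $S$ be generated by the points $(a_i,w-a_i)$, and take $u=(w,0)$ and $v=(0,w)$. Then $L=\{(x,y)\in\ZZ^2:x+y\equiv0\bmod w\}$, and $\ZZ u+\ZZ v$ has index $w$ in $L$. The two coordinates identify $P$ and $Q$ with $\ZZ$, the degree maps become the identity, and
$$
A=\langle a_1,\dots,a_e\rangle,\qquad B=\langle w-a_1,\dots,w-a_e\rangle .
$$
We call $(x+y)/w$ the \emph{level} of $(x,y)\in L$. Let $c$ be the largest among $0$, $\Fr(A)$, $\Fr(B)$ and the coordinates of the holes, and set $N=3c+2w$.

\begin{Theorem}
\label{thm:main}
With this notation, $N\leq w(3w-3e+5)<3w^2$, and the following hold.
\begin{enumerate}
\item[{\em (a)}] There is a function $\varepsilon\colon\ZZ\to\QQ$ of period $w$, depending only on $\ab$, such that
$$
\res(H_{j,d})=\frac{j+dw}{w}\res(A)+\frac{j}{w}\res(B)+\varepsilon(j)
$$
whenever $j>N$ and $\gcd(j,d)=1$.
\item[{\em (b)}] If $\delta=\gcd(j,d)$ and $j>\delta N$, then
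$$
\res(H_{j+dw,d})=\res(H_{j,d})+\frac d\delta\bigl(\res(A)+\res(B)\bigr).
$$
\end{enumerate}
\end{Theorem}

For the estimate of $N$, and only for that, we need a theorem of Granville and Walker.

\begin{Lemma}[{\cite[Theorem 1]{GW}}]
\label{lemma:GW}
Let $l\geq w-e+2$. An integer $x$ is a sum of $l$ terms of $\ab$, repetitions allowed, if and only if $x\in A$ and $lw-x\in B$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:GW} every hole has level at most $w-e+1$, so its coordinates are at most $w(w-e+1)$. The classes of $a_1,\dots,a_{e-1}$ in $\ZZ/w\ZZ$ are distinct, include $0$, and generate this group. Hence the set of their $l$-fold sums grows strictly with $l$ until it is the whole group, and it is the whole group for $l=w-e+2$. Thus
$$
\Fr(A)\leq(w-e+2)(w-1)-w<w(w-e+1),
$$
and the same holds for $B$. So $c\leq w(w-e+1)$, which gives the bound for $N$.

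(a) A pair of integers $(p,q)$ is admissible if and only if $p,q>N$ and $p\equiv q\bmod w$. By Theorem~\ref{thm:step}, the number
$$
\res(H(p,q))-\frac qw\res(A)-\frac pw\res(B)
$$
does not change when $w$ is added to $p$ or to $q$. Therefore it depends only on $p$ modulo $w$, and we call it $\varepsilon(p)$.

Now take $(p,q)=(j,j+dw)$. The homomorphism $L\to\ZZ$ given by $(x,y)\mapsto(qx+py)/w$ sends a point of level $l$ to $lj+dx$. As $\gcd(j,d)=1$, it is onto and its kernel is $\ZZ(p,-q)$. So it may be identified with $\pi$. It sends $(a_i,w-a_i)$ to $j+da_i$, whence $H(p,q)=H_{j,d}$.

(b) Dividing $H_{j,d}$ and $H_{j+dw,d}$ by $\delta$, we reduce to the case $\delta=1$, which follows from (a).
\end{proof}

In particular $\res(H_{j,d})$ is quasi-linear in $j$ for $j>dN$, with period $dw$, as asked in \cite{SS}. We also obtain the exact range of validity of the periodicity proposed in \cite[Question 3.1]{HHS}.

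\begin{Corollary}
\label{cor:periodic}
If $A$ and $B$ are symmetric, then $\res(H_{j+dw,d})=\res(H_{j,d})$ for all $j>dN$. Otherwise $\res(H_{j,d})$ tends to infinity with $j$.
\end{Corollary}

\begin{Example}
For $\ab:0,2,3,7$, the semigroup $A=\langle2,3\rangle$ is symmetric and $B=\langle4,5,7\rangle$ has residue $1$. This accounts for the growth observed in \cite{SS}.

For $\ab:0,3,3s+1,3s+2$ with $s\geq1$ we have $B=\NN$, and $\res(A)=s$ by \cite[Example 1.5]{HHS}. So every positive integer occurs as the increment in \eqref{eq:intro}, already for $e=4$.
\end{Example}

The next example shows that a quadratic bound on $j$ is needed.

\begin{Example}
\label{ex:sharp}
Let $\ab:0,w-1,w$ with $w\geq3$, and let $j=kw+w-1$ with $k\geq1$. The maximal minors of
$$
\begin{pmatrix}x_1&x_2^{w-1}&x_3^{k}\\ x_2&x_3^{w-1}&x_1^{k+1}\end{pmatrix}
$$
lie in the defining ideal of $K[H_{j,1}]$. They generate it, because modulo $x_1$ they generate an ideal of colength $j$. Hence \cite[Proposition 2.1]{HHS} gives $\res(H_{j,1})=\min\{k,w-1\}$. Since $A$ and $B$ are symmetric, the equality in \eqref{eq:intro} fails for $j=w^2-w-1$.

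We do not claim that the factor $3$ is optimal. For $e=3$ the bound in \cite[Theorem 3.2]{HHS} can be smaller than ours by a constant factor.
\end{Example}

\section{The families with bounded residue}
\label{sec:bounded}

We keep the notation of Section~\ref{sec:shifted}. Let $\CC=\{z\in S:z+S'\subseteq S\}$ be the conductor of $S'$ into $S$, and put
$$
\lambda=|S\setminus\CC|=|S\cap(E-E)|.
$$
It is well known that $K[S']/K[S]=H^1_\mm(K[S])$, where $\mm$ is the graded maximal ideal. Thus $K[S]$ is Cohen--Macaulay if and only if $E=\emptyset$, that is, $\lambda=0$. It is Buchsbaum if and only if $S\setminus\{0\}\subseteq\CC$, that is, $\lambda\leq1$. We refer to \cite{GSW} and \cite{SV} for these facts. The proofs below use only the conditions on $\lambda$.

For the pair $(p,q)=(j,j+dw)$, the set $\Gamma$ consists of all $(x,y)\in G_A\times G_B$ with $x+y+j\equiv0\bmod w$. We set
$$
T_j=\{z\in L:z+\gamma-\Gamma\subseteq S\text{ for some }\gamma\in\Gamma\}.
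$$
This ideal of $S$ depends only on $j$ modulo $w$. We say that $j$ is \emph{special} if $A$ and $B$ are symmetric and
$$
j+\Fr(A)+\Fr(B)\equiv0\bmod w .
$$

\begin{Proposition}
\label{prop:bounded}
Let $H=H_{j,d}$, where $j>N$ and $\gcd(j,d)=1$.
\begin{enumerate}
\item[{\em (a)}] One has $\res(H)\geq\lambda$. If $A$ or $B$ is not symmetric, then also $\res(H)\geq2$.
\item[{\em (b)}] If $A$ and $B$ are symmetric, then $\pi$ maps $S\setminus T_j$ bijectively onto $H\setminus\tr(H)$, and $\res(H)<4w^3$.
\item[{\em (c)}] If $j$ is special, then $\res(H)=\lambda$, $\ \Fr(H)=\varphi(1,\Fr(A),\Fr(B))$, and $g(H)-n(H)=2|E|$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We first note that for $z\in L$ and $\gamma\in\Gamma_0$,
\begin{equation}
\label{eq:layer0}
(0,z)+(1,\gamma)-\FF\subseteq\Sigma\quad\Longleftrightarrow\quad z+\gamma-\Gamma\subseteq S .
\end{equation}
Indeed, the left side says that $z+\gamma-\Gamma_0\subseteq S$, and that $z+\gamma-\eta\notin\Gamma$ for all $\eta\in E$. The first condition is equivalent to the right side, because $\Gamma=\Gamma_0-S$. The right side implies the second condition, because $E\cap S=\emptyset$.

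If $f\in\FF$ has layer $0$, then $(0,z)+f-\FF\not\subseteq\Sigma$. Also, in the definition of $T_j$ one may take $\gamma\in\Gamma_0$. Hence $(0,z)\in\Theta$ if and only if $z\in T_j$. We will use that $(0,z)\in D(p,q)$ for all $z\in L\cap[0,c+m]^2$.

(a) Since $\gamma-S'\subseteq\Gamma$ for $\gamma\in\Gamma$, we have $T_j\subseteq\CC$. As $S\setminus\CC\subseteq[0,c]^2$, Proposition~\ref{prop:box} gives $\res(H)\geq\lambda$.

If $T_j$ contains a point $(x,0)$, then projecting to the second coordinate gives $g'-G_B\subseteq B$ for some $g'\in G_B$, and $B$ is symmetric by \eqref{eq:sym}. So if $B$ is not symmetric, then $(0,0)$ and $(w,0)$ lie in $S\setminus T_j$, and $\res(H)\geq2$. The argument for $A$ is the same.

(b) We claim that every $\sigma=(i,x,y)\in\Sigma$ with $i\geq1$ lies in $\Theta$. If $i\geq2$, then $\sigma+f-\FF\subseteq\Sigma$ for any $f\in\FF$ of layer $1$. If $i=1$, then by symmetry we may assume that $x\in A$. There is an element $f=(1,\Fr(A),g')$ in $\FF$. Since $x+\Fr(A)-G_A\subseteq A$, any such $f$ satisfies $\sigma+f-\FF\subseteq\Sigma$. This proves the claim.

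Therefore $\Sigma\setminus\Theta=\{0\}\times(S\setminus T_j)$. By Lemma~\ref{lemma:strip}, $S\setminus T_j\subseteq[0,c+m]^2$, so Proposition~\ref{prop:box} gives the bijection. Since $c+m=2c+w\leq2w^2-3w$, this square contains fewer than $4w^3$ points of $L$.

(c) Here $\gamma_0=(\Fr(A),\Fr(B))$ lies in $\Gamma_0$, and $\Gamma=\gamma_0-S'$. Thus $T_j=\CC$, and $\res(H)=\lambda$ by (b).

Let $f_0=\varphi(1,\gamma_0)$. By Lemma~\ref{lemma:gaps} we have $\ZZ\setminus\pi(S')=f_0-\pi(S')$, so $\pi(S')$ is symmetric with Frobenius number $f_0$. Since $p,q>2c+2$, for every hole $\eta$ we get
$$
f_0=\frac{pq+q\Fr(A)+p\Fr(B)}{w}\geq\frac{pq-p-q}{w}>\frac{c(p+q)}{w}\geq\pi(\eta).
$$
So $H$ is obtained from $\pi(S')$ by removing $|E|$ elements, all smaller than $f_0$. It follows that $\Fr(H)=f_0$ and $g(H)-n(H)=2|E|$.
\end{proof}

For $e=3$ the symmetric members of a shifted family were found in \cite[Theorem 3.1]{S-3semi}. The next theorem does this for all $e$. It also explains the result of \cite{SS} that large almost symmetric shifts have odd type.

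\begin{Theorem}
\label{thm:almost}
Let $H=H_{j,d}$, where $j>N$ and $\gcd(j,d)=1$.
\begin{enumerate}
\item[{\em (a)}] $H$ is almost symmetric if and only if $j$ is special and $K[S]$ is Buchsbaum. In this case $\type(H)=2|E|+1$.
\item[{\em (b)}] $H$ is symmetric if and only if $j$ is special and $K[S]$ is Cohen--Macaulay.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Assume that $H$ is almost symmetric. Since $\varphi(\FF)$ generates $G_H$, we have $\Fr(H)=\varphi(f)$ for some $f\in\FF$. We apply \eqref{eq:transfer} to the points $(0,w,0)$ and $(0,0,w)$ of $D(p,q)$. It shows that $f$ has layer $1$, say $f=(1,\gamma)$ with $\gamma=(g,g')$, and by \eqref{eq:layer0} that
$$
(w,0)+\gamma-\Gamma\subseteq S\quad\text{and}\quad(0,w)+\gamma-\Gamma\subseteq S .
$$
Projecting, we get $g'-G_B\subseteq B$ and $g-G_A\subseteq A$. By \eqref{eq:sym}, $A$ and $B$ are symmetric and $\gamma=(\Fr(A),\Fr(B))$. As $\gamma\in\Gamma$, the integer $j$ is special. Moreover $\lambda\leq\res(H)\leq1$.

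Conversely, let $j$ be special and $S\setminus\{0\}\subseteq\CC$. Put $f=(1,\Fr(A),\Fr(B))$. Then $\sigma+f-\FF\subseteq\Sigma$ for every nonzero $\sigma\in\Sigma$. In layer $0$ this follows from \eqref{eq:layer0}, and in the positive layers it was shown in the proof of Proposition~\ref{prop:bounded}(b). By Proposition~\ref{prop:bounded}(c) we have $\varphi(f)=\Fr(H)$, so Proposition~\ref{prop:box} shows that $H$ is almost symmetric. Its type is $g(H)-n(H)+1=2|E|+1$.

(b) If $H$ is symmetric, then $j$ is special by (a). For special $j$ we have $\res(H)=\lambda$, and the claim follows.
\end{proof}

In the following statement $j$ runs over all positive integers, with the convention made at the end of Section~\ref{sec:prelim}.

\begin{Corollary}
\label{cor:ng}
For any $d\geq1$ the following conditions are equivalent:
\begin{enumerate}
\item[{\em (i)}] $H_{j,d}$ is nearly Gorenstein for infinitely many $j$;
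\item[{\em (ii)}] $H_{j,d}$ is nearly Gorenstein for some $j>dN$;
\item[{\em (iii)}] $A$ and $B$ are symmetric and $K[S]$ is Buchsbaum;
\item[{\em (iv)}] $H_{j,d}$ is almost symmetric for infinitely many $j$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. For (ii)$\Rightarrow$(iii), divide by $\gcd(j,d)$ and use Proposition~\ref{prop:bounded}(a). If (iii) holds, then by Theorem~\ref{thm:almost} the semigroup $H_{dj,d}=dH_{j,1}$ is almost symmetric for every special $j>N$.
\end{proof}

By Proposition~\ref{prop:bounded}(c), for special $j$ the inequality $\res(H)\leq g(H)-n(H)$ reads $\lambda\leq2|E|$. We finish with a family where this fails.

\begin{Example}
\label{ex:six}
For $r\geq3$ let $\ab:0,\ r-1,\ r,\ 2r-1,\ r^2,\ r^2+r-1$. Then $A=\langle r-1,r\rangle$ and $B=\langle r-1,r^2\rangle$ are symmetric, and
$$
\Fr(A)+\Fr(B)=r^3-r^2-4r+2\equiv-r\bmod w .
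$$
So $j$ is special if and only if $j\equiv r\bmod w$. Each point of $L$ of level $l$ can be written as
$$
[l,k,i]=\bigl(kr+i(r-1),\ (l-k)r^2+(l+rk-i)(r-1)\bigr),
$$
where $(k,i)\in\ZZ^2$ is unique up to adding multiples of $(r-1,-r)$. The generators of $S$ are $[1,0,t]$, $[1,1,t]$ and $[1,1,r+t]$ with $t\in\{0,1\}$. Hence
$$
S=\{[l,k,rs+t]:0\leq s\leq k\leq l,\ 0\leq t\leq l\}.
$$
We claim that
$$
S'=\{[l,k,i]:0\leq k\leq l,\ 0\leq i\leq l+rk\}.
$$
The inclusion $\supseteq$ is clear. Let $z=(x,y)\in S'$ have level $l$. Since $y\in B$, we can write $z=[l,k',i']$ with $k'\leq l$ and $i'\leq l+rk'$. Since $x\in A$, we can write $z=[l,k,i]$ with $0\leq k\leq r-2$ and $i\geq0$. If $k>l$, then $k'<0$ and $i'\geq r>l$, a contradiction. So $z$ has expressions with $0\leq k\leq l$ and $i\geq0$, and we choose among them the one with $k$ maximal. If $k'\leq k$, then $i\leq i'\leq l+rk$. Otherwise $k+r-1\leq k'\leq l$, and maximality gives $i\leq r-1\leq l$. This proves the claim.

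It follows that there are no holes of level $l\geq r-1$. For $l\leq r-2$ the expression with $0\leq k\leq l$ is unique, and the holes are the points $[l,k,rs+t]$ with $0\leq s<k\leq l<t<r$. In particular, the points of $S\cap(E-E)$ have level at most $r-3$. Conversely, let $[l,k,rs+t]\in S$ with $l\leq r-3$. Adding to it the hole $[1,1,l+2-t]$ gives the hole $[l+1,k+1,rs+l+2]$. So for $H=H_{j,1}$ with $j>N$ special we obtain
\begin{align*}
\res(H)&=\lambda=\sum_{l=0}^{r-3}(l+1)\binom{l+2}{2}=\frac{3r-5}{4}\binom r3,\\
g(H)-n(H)&=2|E|=2\sum_{l=1}^{r-2}(r-1-l)\binom{l+1}{2}=\frac{2r+2}{4}\binom r3 .
\end{align*}
The first number exceeds the second for all $r\geq8$, and their difference is unbounded. For $r=8$ we have $w=71$ and $c\leq6w$, so $N\leq1420$. Thus
$$
H=\langle1428,1435,1436,1443,1492,1499\rangle
$$
has $\res(H)=266$ and $g(H)-n(H)=252$.
\end{Example}

\appendix
\section{The residue in weighted shifted families}

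Theorem~\ref{thm:step} also applies when the generators are shifted at different speeds. In this situation the groups $P$ and $Q$ may have torsion.

Let $(b_1,a_1),\dots,(b_e,a_e)\in\ZZ^2$, with all $b_i>0$ and $a_1/b_1\leq\dots\leq a_e/b_e$. Assume that $\Delta=b_1a_e-b_ea_1$ is positive. For $j\gg0$ we set
$$
H_j=\langle b_1j+a_1,\dots,b_ej+a_e\rangle .
$$
Let $S$ be generated by the points $(b_i,a_i)$, and take $u=(b_e,a_e)$ and $v=(b_1,a_1)$. Define $L$, $w$, $A$ and $B$ as in Section~\ref{sec:plane}, and let $d_j$ be the order of $(-1,j)$ in the finite group $\ZZ^2/L$.

\begin{Theorem}
One has $d_{j+\Delta}=d_j$ for all $j$, and for $j\gg0$
$$
\res(H_{j+\Delta})=\res(H_j)+d_j\bigl(b_e\res(A)+b_1\res(B)\bigr).
$$
\end{Theorem}

\begin{proof}
The homomorphism $L\to\ZZ$ given by $(b,a)\mapsto bj+a$ maps $S$ onto $H_j$. Its kernel is generated by
$$
\kappa_j=d_j(-1,j)=\frac{d_j}{\Delta}\bigl((b_1j+a_1)u-(b_ej+a_e)v\bigr).
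$$
Write $\kappa_j=(p_j,-q_j)$ in $P\times Q$. Then $\deg p_j=wd_j(b_1j+a_1)/\Delta$ and $\deg q_j=wd_j(b_ej+a_e)/\Delta$. So for $j\gg0$ the pair $(p_j,q_j)$ is admissible, and $\res(H_j)=\res(H(p_j,q_j))$.

Since $(0,\Delta)=b_1u-b_ev$ lies in $L$, we have $d_{j+\Delta}=d_j$, and
$$
p_{j+\Delta}=p_j+d_jb_1u,\qquad q_{j+\Delta}=q_j+d_jb_ev .
$$
It remains to apply the first formula of Theorem~\ref{thm:step} $d_jb_1$ times and the second one $d_jb_e$ times.
\end{proof}

\end{document}
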